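\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,a4wide,parskip}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\NS}{\mathit{NS}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Het}{H^2_{\text{\'et}}}
\newcommand{\pf}{\emph{Proof:} }
\newcommand{\qed}{\hfill$\square$}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Singular K3 surfaces with good reduction outside the level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the realisation of weight 3 newforms with rational coefficients by K3 surfaces over $\Z[1/N]$, where $N$ is the level. For each of the 65 known CM fields we realise one newform by a smooth projective model, and all of them by models with rational double points. We show that smoothness cannot be achieved for every newform.
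\end{abstract}

\section{Introduction}

This paper deals with the bad primes of singular K3 surfaces over $\Q$. Sch\"utt \cite{S1} gave a model of the singular K3 surface of discriminant $-3$ with good reduction outside 3. He proved that its twists realise all newforms of weight 3 with rational coefficients and CM by $\Q(\sqrt{-3})$. Elkies and Sch\"utt \cite{ES} later realised the newforms for all 65 known CM fields, but their theorem says nothing about reduction.

We first construct, for each of the 65 fields, a singular K3 surface over $\Q$ whose only bad primes are those which ramify in the field. This set of primes is the smallest possible. Then we extend the twisting theorem of \cite{S1} from one surface to all 261 singular K3 surfaces with these field discriminants, keeping control of the reduction at every prime outside the level. The residue characteristics 2 and 3 are included throughout. The surfaces are obtained by Galois descent, and all calculations can be done by hand. The results are stated in Section \ref{s:problem} and proved in Sections \ref{s:descent} -- \ref{s:twist}.

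The last section concerns a newform of level $43\cdot47^2$ and infinitely many like it. These do not come from any smooth projective K3 surface over $\Z[1/N]$.

\section{The realisation problem}
\label{s:problem}

A K3 surface $X$ in characteristic zero is \emph{singular} if its geometric N\'eron--Severi lattice $\NS(X)$ has rank 20. Its discriminant is that of $\NS(X)$. If $X$ is defined over $\Q$, then by Livn\'e \cite{L} its transcendental lattice satisfies $L(T_X,s)=L(f,s)$ for a newform $f$ of weight 3 with rational coefficients. We say that $X$ \emph{realises} $f$.

Such newforms are classified in \cite{S2}. Each comes from a Hecke character $\psi$ of an imaginary quadratic field $K$ whose class group is killed by 2. If $K$ has discriminant $d$, the level is $|d|$ times the norm of the conductor of $\psi$. Two such forms with the same $K$ are twists of each other, and the twist is quadratic if $d<-4$.

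\begin{table}[ht]
\centering
\begin{tabular}{|c|l|}
\hline
$h(K)$ & $|d|$\\
\hline
1 & 3, 4, 7, 8, 11, 19, 43, 67, 163\\
2 & 15, 20, 24, 35, 40, 51, 52, 88, 91, 115, 123, 148, 187, 232, 235, 267, 403, 427\\
4 & 84, 120, 132, 168, 195, 228, 280, 312, 340, 372, 408, 435,\\
  & 483, 520, 532, 555, 595, 627, 708, 715, 760, 795, 1012, 1435\\
8 & 420, 660, 840, 1092, 1155, 1320, 1380, 1428, 1540, 1848, 1995, 3003, 3315\\
16 & 5460\\
\hline
\end{tabular}
\caption{The 65 discriminants}\label{T:d}
\end{table}

The known fields are listed in Table \ref{T:d}. By Weinberger \cite{W} there is at most one more, and none in the absence of Siegel zeros. The zero-free half-plane announced in the preprint \cite{O} thus implies that the table is complete. None of our proofs uses this.

The theorem of Elkies and Sch\"utt \cite{ES}, answering a question of Mazur and van Straten, says that every newform belonging to Table \ref{T:d} is realised over $\Q$. In weight 2 more is true, since the elliptic curve of a rational newform of level $N$ has good reduction outside $N$. We ask whether the same holds in weight 3. The primes dividing $N$ are necessarily bad, because the Galois representation of $f$ ramifies there.

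By a \emph{model} of $X/\Q$ over $\Z[1/N]$ we mean a flat projective scheme with generic fibre $X$. It is an \emph{RDP model} if its geometric fibres have at most rational double points and resolve to K3 surfaces. Over a $p$-adic field, \emph{good reduction} means that the surface extends to a smooth proper algebraic space over the integers.

\begin{Theorem}\label{Thm:smooth}
For every $d$ in Table \ref{T:d} there is a singular K3 surface over $\Q$ of discriminant $d$ with a smooth model over $\Z[1/d]$. If $d<-4$, it realises a newform of level $|d|$.
\end{Theorem}

\begin{Corollary}
A singular K3 surface over $\Q$ with a smooth model over $\Z[1/p]$, $p$ prime, exists if and only if $p\in\{2,3,7,11,19,43,67,163\}$.
\end{Corollary}

Indeed, if only one prime ramifies in $K$, then the class number is odd, hence equal to one. The next theorem covers all newforms and all surfaces of the given discriminant.

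\begin{Theorem}\label{Thm:twist}
Let $d$ be in Table \ref{T:d}, and let $X$ be any complex singular K3 surface of discriminant $d$. Let $f$ be any newform of weight 3 with rational coefficients and CM by $\Q(\sqrt d)$, and let $N$ be its level. Then $X$ has a $\Q$-form which realises $f$ and has an RDP model over $\Z[1/N]$. For every $p\nmid N$, this form has good reduction over an unramified extension of $\Q_p$.
\end{Theorem}

The two theorems cannot be merged, so the question above has a negative answer for projective models.

\begin{Theorem}\label{Thm:43}
Let $m\equiv3\bmod4$ be a prime which is either $47$ or sufficiently large. Let $f$ be the twist by $\Q(\sqrt{-m})$ of the newform of weight 3 and level 43 with rational coefficients, so that $f$ has level $N=43m^2$. Then no singular K3 surface over $\Q$ realising $f$ has a smooth model over $\Z[1/N]$.
\end{Theorem}

\section{Descent and the associated newform}
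\label{s:descent}

The cases $d=-3,-4$ are treated at the end of Section \ref{s:twist}. Until then, $d<-4$ is in Table \ref{T:d}, and $X$ is a singular K3 surface of discriminant $d$ over $\overline\Q\subset\mathbb C$. Write $\NS=\NS(X)$, $T=T_X$ and $Q(y)=y^2/2$ for $y\in T\otimes\Q$. The lattice $T$ is an invertible $\OO_K$-module with dual $T^\vee=T/\sqrt d$, and its only Hodge isometries are $\pm1$. As usual we identify
\[
A=T^\vee/T=\NS^\vee/\NS=\bigoplus_{q\mid d}A_q ,
\]
where $A_q$ is the $q$-primary part. It carries the form $Q \bmod\Z$.

\begin{Lemma}\label{Lem:A}
Each group $O(A_q)$ has order two. It is generated by $-1$, unless $q=2$ and $d\equiv4\bmod8$.
\end{Lemma}

\pf For odd $q$, the group $A_q$ is cyclic of order $q$. If $d\equiv 4\bmod 8$, then $A_2=(\Z/2)^2$ with $Q(i,j)=\pm(i^2+j^2)/4$, and the non-trivial isometry exchanges the coordinates. If $8\mid d$, then
\begin{equation}\label{eq:A2}
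A_2=\Z/2\times\Z/4,\qquad Q(i,j)=(2ai^2+cj^2)/8\quad\text{with $a,c$ odd}.
\end{equation}
An isometry sends $(0,1)$ to $\pm(0,1)$ and fixes its orthogonal complement, which has order two. \qed

Fix a prime $q_0\mid d$ such that $-1$ is non-trivial on $A_{q_0}$. Let $O_0\subset O(A)$ be the subgroup acting trivially on $A_{q_0}$, so that $O(A)=O_0\times\{\pm1\}$. The following argument is modelled on Valloni's descent to class fields \cite{V}, where the Galois action on $\NS$ is trivial.

\begin{Proposition}\label{Prop:descent}
Let $G\subset O(\NS)$ preserve the ample cone and map isomorphically onto $O_0$. Then $X$ has a $\Q$-form for which Galois acts on $\NS$ through $G$. The associated newform has level $|d|$, and $\Het(X,\Q_\ell)$ is unramified outside $d\ell$.
\end{Proposition}

\pf A Galois conjugate of $X$ has the same N\'eron--Severi lattice, so its transcendental lattice lies in the genus of $T$. This genus consists of one proper class. By Shioda--Inose \cite{SI}, all conjugates are isomorphic to $X$. Hence the group $\Gamma$ of automorphisms of $X$ as a $\Q$-scheme surjects onto $\Gal(\overline\Q/\Q)$. It acts compatibly on $\NS$, $T\otimes\widehat\Z$ and $A$, and it preserves the ample cone.

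Let $\Gamma_G\subset\Gamma$ consist of the elements acting on $\NS$ through $G$. Given $\gamma\in\Gamma$, choose $g\in G$ such that $g\gamma^{-1}$ acts on $A$ as $\pm1$. By the Torelli theorem, this isometry of $\NS$ comes from an automorphism of $X$. Thus $\Gamma_G$ still surjects onto $\Gal(\overline\Q/\Q)$. An element of the kernel acts on $T$ as $\pm1$ and trivially on $A_{q_0}$. So it is trivial on $T$, hence on $A$, hence on $\NS$, and it is the identity. We obtain $\Gamma_G\cong\Gal(\overline\Q/\Q)$. If $X$ and $\NS$ are defined over a number field $F$, the resulting action of $\Gal(\overline\Q/F)$ lies in $\Gamma_G$. Therefore $\Gamma_G$ is a continuous descent datum, and it defines the required $\Q$-form.

We now use the main theorem of complex multiplication (\cite{R}, see \cite[\S2]{V}). If $\sigma\in\Gal(\overline\Q/K)$ corresponds to a finite id\`ele $s$, then $\sigma$ acts on $T\otimes\widehat\Z\subset\Het(X,\widehat\Z(1))$ as $u\,s/\bar s$ for some $u\in K$ of norm one. For $\sigma$ in the inertia group at a prime $\p\mid p$, we can take $s\in\OO_{K,\p}^\times$. Then $u$ is a unit, so $u=\pm1$. Since $s/\bar s\equiv1\bmod\sqrt d$, the action of $\sigma$ on $A$ is by $u$. It is trivial on $A_{q_0}$, so $u=1$. Thus $\sigma$ acts trivially on $\NS$, and on $T\otimes\Z_\ell$ for $\ell\ne p$. In particular $\psi$ has conductor one. As $K/\Q$ is unramified outside $d$, both claims follow. \qed

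\section{The reductions}
\label{s:red}

We start with potential good reduction. For $p\geq5$ the next lemma is due to Matsumoto \cite{M}. We need it for all primes.

\begin{Lemma}\label{Lem:pot}
A singular K3 surface has potentially good reduction at every prime.
\end{Lemma}

\pf By Inose (\cite{I}, see \cite[\S4]{S3}), the surface is birational to
\[
y^2-x^3+3\alpha x+2\beta=t+t^{-1},\qquad (144\alpha)^3=j_1j_2,\quad(1728\beta)^2=(j_1-1728)(j_2-1728),
\]
where $j_1,j_2$ are singular moduli. The Weierstrass polynomial on the left has invariants $c_4=144\alpha$, $c_6=1728\beta$ and $\Delta=j_1+j_2-1728$, all of them algebraic integers.

There is a Weierstrass polynomial $F$ over $\overline\Z_p$ with the same $c_4$ and $c_6$. If $\Delta=0$, take $y^2+a_1xy-x^3$ with suitable $a_1$. If $\Delta\neq0$, take a semistable equation of the curve and rescale it to obtain the given invariants. The scaling factor is integral, because $c_4$ or $\Delta$ of the semistable equation is a unit. The surface thus becomes $F(x,y)=t+t^{-1}$, with Weierstrass model
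\[
y^2+a_1t\,xy+a_3t^3y=x^3+a_2t^2x^2+a_4t^4x+t^5+a_6t^6+t^7
\]
over $\PP^1$, defined over the integers of a finite extension of $\Q_p$.

Consider a geometric fibre of this family. By Tate's algorithm there is one $E_8$ singularity over each of $t=0,\infty$. Any other singularity lies over $t_0=\pm1$, at the singular point of the cubic $F=2t_0$. With $z=t-t_0$, it can be written as
\[
y^2+axy-x^3=z^2/(t_0+z).
\]
This has type $A_1$ if $a\ne0$, and type $A_2$ if $a=0$ and the characteristic is not 2. In the remaining case, $y\mapsto y+z$ gives $y^2=x^3+z^3/(1+z)$, which has type $D_4$. So both fibres have only rational double points. They have trivial dualising sheaf and $H^1(\OO)=0$, so they resolve to K3 surfaces. Artin's simultaneous resolution \cite{A2} gives good reduction after a finite extension. \qed

The lemma supplies the semistability hypothesis in the following result. See \cite[Thm.~1.3 and \S4]{LM}, and \cite[\S\S1.6, 1.7]{CLL} for the canonical RDP model.

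\begin{Theorem}[Liedtke--Matsumoto, Chiarellotto--Lazda--Liedtke]\label{Thm:LM}
Let $Z/\Q_p$ be a K3 surface with potentially good reduction such that $\Het(\overline Z,\Q_\ell)$ is unramified for some $\ell\ne p$. Let $h$ be an ample line bundle on $Z$. Then $Z$ has good reduction over an unramified extension, in such a way that $h$ specialises to a big and nef class on the geometric special fibre $Y$. Moreover, $Z$ has a canonical RDP model over $\Z_p$ on which a power of $h$ is ample. Its geometric special fibre arises from $Y$ by contracting the $(-2)$-curves orthogonal to $h$.
\end{Theorem}

\begin{Corollary}\label{Cor:glue}
Let $Z/\Q$ be a singular K3 surface with an ample line bundle $h$. Assume that $\Het(\overline Z,\Q_\ell)$ is unramified outside $N\ell$ for all $\ell$. Then $Z$ has an RDP model over $\Z[1/N]$ which induces the canonical one at each $p\nmid N$.
\end{Corollary}

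\pf Spreading out $(Z,h)$ gives the canonical models for almost all $p$. Choose $k$ such that $h^k$ is very ample on all the local models. Their modules of sections are the completions of a single $\Z[1/N]$-lattice in $H^0(Z,h^k)$. Take the closure of $Z$ in the corresponding projective space. \qed

We want to rule out the $(-2)$-curves in Theorem \ref{Thm:LM}. Let $a>0$ be a value of $Q$ on $T$, and consider the Hilbert symbols $e_\ell=(a,d)_\ell$. They equal $1$ for $\ell\nmid d$. By genus theory, every system of signs $(e_q)_{q\mid d}$ with product $1$ occurs for some $T$ of discriminant $d$. For rational $n>0$ put
\[
D(n)=\{\ell\text{ prime}:\ (-n,d)_\ell\ne e_\ell\}.
\]
This is the set of primes $\ell$ at which $Q$ does not represent $-n$ over $\Q_\ell$. Such sets are familiar from the work of Gross--Zagier \cite{GZ} and Kudla \cite{K}. By the product formula, $D(n)$ has odd cardinality. A prime $\ell\nmid d$ belongs to it exactly if $\ell$ is inert in $K$ and $v_\ell(n)$ is odd.

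\begin{Proposition}\label{Prop:crit}
Let $X/\Q$ be as in Proposition \ref{Prop:descent}. Let $W\subset\NS$ be a sublattice such that $W^\perp$ is fixed by $G$ and contains an ample class. Put
\[
\mathcal N=\{1+x^2/2:\ x\in\NS^\vee\cap(W\otimes\Q),\ x^2>-2\}.
\]
Assume that no $D(n)$ with $n\in\mathcal N$ consists of a single prime $p\nmid d$. Then $X$ has a smooth model over $\Z[1/d]$.
\end{Proposition}

\pf The hyperplanes $x^\perp$ with $x\in\NS^\vee$ and $-2\le x^2<0$ are locally finite in the positive cone. Choose an ample $h\in W^\perp$ lying only on those hyperplanes which contain $W^\perp$. A multiple of $h$ is a line bundle over $\Q$, so Corollary \ref{Cor:glue} applies.

Suppose that the resulting model is not smooth at $p\nmid d$. Then there is a class $C\in\NS(Y)$ with $C^2=-2$ and $C.h=0$. Write $C=x+y$ with $x\in\NS^\vee$ and $y\perp\NS$. As $d$ is fundamental, $\NS$ has no proper even overlattice. So $y=0$ would give $C\in\NS$, contradicting the ampleness of $h$. Hence $y^2<0$ by the Hodge index theorem, and $-2<x^2\le0$. By the choice of $h$, the number $n=1+x^2/2$ lies in $\mathcal N$. For $\ell\ne p$, smooth proper base change places $y$ in $T\otimes\Q_\ell$, where $Q(y)=-n$. So the non-empty set $D(n)$ equals $\{p\}$, which was excluded. \qed

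\section[Involutions of NS(X)]{Involutions of $\boldsymbol{NS(X)}$}
\label{s:inv}

We shall produce the group $G$ one prime at a time. A \emph{block} at $q\mid d$ is a positive definite integral lattice $L_q$ of determinant $q$, not necessarily even, together with a group $P_q\supset L_q^\vee$. We set $P_q=L_q^\vee$, except when $q=2$ and $8\mid d$. In that case $P_2=L_2+\Z z$ for a chosen $z$ with $2z\in L_2^\vee\setminus L_2$. We write $|x|^2$ for the norm on $L_q\otimes\Q$. The block \emph{fits} $T$ if there is an injective homomorphism
\[
\varphi_q:P_q/L_q\to A_q\qquad\text{with}\qquad Q(\varphi_q(x))\equiv|x|^2\bmod\Z .
\]

\begin{Lemma}\label{Lem:fit}
A block fits $T$ in each of the following cases:
\begin{enumerate}
\item[(i)] $q$ is odd, $L_q^\vee$ has a vector of norm $\delta/q$ with $q\nmid\delta$, and $e_q=(\delta q,d)_q$;
\item[(ii)] $q=2$, $d\equiv4\bmod8$ and $L_2=\langle2\rangle$;
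\item[(iii)] $q=2$, $8\mid d$, the number $8|z|^2$ is odd, and $e_2=(|z|^2,d)_2$.
\end{enumerate}
\end{Lemma}

\pf In (i), a generator of $A_q$ has value $c/q$ with $(cq,d)_q=e_q$, so $\delta/c$ is a square modulo $q$. In (ii), $A_2$ has an element of value $1/2$. In (iii), the condition $(b/8,d)_2=e_2$ holds for exactly two odd classes $b\bmod8$. These must be $c$ and $c+2a$, the values of $8Q$ on the elements of order four in (\ref{eq:A2}). \qed

\begin{Proposition}\label{Prop:blocks}
Let $S$ be a set of prime divisors of $d$, containing $2$ if $d$ is even. For each $q\in S$ choose a block which fits $T$, and let $r$ be the sum of the ranks. Assume that $r\le9$, or that $r=10$ and $L_q$ is an odd lattice for some odd $q$. Then there is a primitive embedding
\[
W=\bigoplus_{q\in S}L_q(-2)\hookrightarrow\NS\qquad\text{with}\qquad\NS^\vee\cap(W\otimes\Q)=\bigoplus_{q\in S}P_q .
\]
The map $g_q$ which is $-1$ on $L_q(-2)$ and $+1$ on its orthogonal complement preserves $\NS$. It acts non-trivially on $A_q$ and trivially on the other primary parts of $A$.
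\end{Proposition}

\pf Put $P=\bigoplus P_q$ and $\varphi=\bigoplus\varphi_q$. The lattice
\[
M=\{(y,x)\in T^\vee\oplus P:\ y+T=\varphi(x)\},\qquad (y,x)^2=y^2-2|x|^2,
\]
is even of signature $(2,r)$, and it contains $T$ and $W$ primitively. Its discriminant group has $p$-rank at most two for odd $p$. Some inner product in $M$ is odd. For odd $d$ this already happens in $T$, and for even $d$ it holds because the image of $\varphi_2$ is not contained in $2A_2$. The alternating form on $M/2M$ therefore has rank at least two, so the discriminant group has 2-rank at most $r$.

By Nikulin \cite[Thm.~1.12.2]{N}, $M$ embeds primitively into the K3 lattice if all these $p$-ranks are less than $22-\operatorname{rk}M=20-r$. Equality is allowed at $p=2$ if the discriminant form has an orthogonal summand of order two. For $r=10$, such a summand is provided by the odd lattice $L_q$, since $L_q(-2)\otimes\Z_2$ splits off $M\otimes\Z_2$. The primitive embedding of $T$ into the K3 lattice is unique \cite[Thm.~1.14.4]{N}, so we may assume $T\subset M\subset H^2(X,\Z)$. Now $\NS^\vee$ is the projection of $H^2(X,\Z)$ to $\NS\otimes\Q$. Hence $\NS^\vee\cap(W\otimes\Q)$ is the projection of $M$, which is $P$.

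We have $g_q=1-2\pi_q$, where $\pi_q$ is the orthogonal projection to $L_q\otimes\Q$. A class $v\in\NS$ pairs integrally with $L_q^\vee\subset P$, and this means $2\pi_q(v)\in L_q$. So $g_q\in O(\NS)$. By primitivity $\pi_q(\NS^\vee)=\frac12L_q^\vee$. Thus $(g_q-1)A=L_q^\vee/L_q$ has order $q$. \qed

By Lemma \ref{Lem:A}, the group $G_S$ generated by the $g_q$ maps isomorphically onto $\prod_{q\in S}O(A_q)$. It preserves the positive cone.

\section{The smooth models}
\label{s:smooth}

In this section we prove Theorem \ref{Thm:smooth} for $d<-4$. We need blocks with few short dual vectors.

Let $R$ be one of the positive definite lattices $0$, $A_k$, $D_5$, $D_7$, $E_6$. Its discriminant group is cyclic, of order $\delta$ say. It is generated by a vector $c\in R^\vee$ of norm $0$, $\frac k{k+1}$, $\frac54$, $\frac74$, $\frac43$ respectively. For a prime $q>\delta$ with $|c|^2+q/\delta\in\Z$, define
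\[
R[q]=(R\oplus\Z v)+\Z(c+v/\delta),\qquad|v|^2=\delta q.
\]
For $R=0$ this is $\langle q\rangle$. The lattice $R[q]$ is integral of determinant $q$. It has no vector of norm one, because $q/\delta>1$. Its dual contains $v/q$, of norm $\delta/q$.

The dual consists of the vectors $\rho+jv/(\delta q)$ with $\rho\in R^\vee$, $j\in\Z$ and $\rho.c+j/\delta\in\Z$. If $|\rho|^2<1$, then either $\rho=0$, or $R=A_k$ and $\rho$ is a shortest vector of $\pm c+R$. So a norm below one is of the form
\[
\frac{\delta i^2}q,\qquad\text{or, for $R=A_k$,}\qquad\frac{\delta-1}\delta+\frac{j^2}{\delta q}\quad\text{with }j\equiv\pm1\bmod\delta.
\]
For $8\mid d$ we also use the block $L_2=E_7$, where $2z\in E_7^\vee$ has norm $7/2$. Norms in $\pm z+E_7$ are congruent to $7/8$ modulo $\Z$, and norms in $2z+E_7$ are at least $3/2$. This gives Table \ref{T:blocks}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
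\begin{tabular}{|c|c|c|l||c|c|c|l|}
\hline
block & rank & $\delta$ & norms & block & rank & $\delta$ & norms\\
\hline
$\langle2\rangle$ &1&1& $\frac12$ & $A_1[7]$ &2&2& $\frac27,\frac47$\\
$E_7$ &7&--& $\frac78$ & $A_2[7]$ &3&3& $\frac37,\frac57,\frac67$\\
$\langle3\rangle$ &1&1& $\frac13$ & $A_5[7]$ &6&6& $\frac67$\\
$A_1[3]$ &2&2& $\frac23$ & $A_4[11]$ &5&5& $\frac5{11},\frac9{11}$\\
$\langle5\rangle$ &1&1& $\frac15,\frac45$ & $D_5[11]$ &6&4& $\frac4{11}$\\
$A_3[5]$ &4&4& $\frac45$ & $A_3[13]$ &4&4& $\frac4{13},\frac{10}{13},\frac{12}{13}$\\
$E_6[5]$ &7&3& $\frac35$ & $D_7[13]$ &8&4& $\frac4{13}$\\
$\langle7\rangle$ &1&1& $\frac17,\frac47$ &&&&\\
\hline
\end{tabular}
\caption{The non-zero norms below one in $P_q$}\label{T:blocks}
\end{table}

Let $q_0$ be the largest prime divisor of $d$, except that $q_0=11$ for $d=-715$. Let $S$ consist of the other prime divisors. For class number one, $S$ is empty. Then Propositions \ref{Prop:descent} and \ref{Prop:crit} apply with $G=1$, $W=0$ and $\mathcal N=\{1\}$.

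Otherwise, find the row of Table \ref{T:main} containing $d$, and take those of its blocks whose prime lies in $S$. For $q\in S$, choose $e_q$ as required by Lemma \ref{Lem:fit}. If $d\equiv4\bmod8$ there is no condition at 2, and we put $e_2=-1$. The product formula then determines $e_{q_0}$. These signs determine $T$, and hence $X$ by \cite{SI}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|p{4.1cm}|l|l|}
\hline
$|d|$ & blocks & possible $n\in\mathcal N\setminus\{1\}$\\
\hline
$\equiv4\bmod8$, not 1012 & $\langle2\rangle,A_1[3],A_3[5],A_2[7]$ & $\frac12,\frac13,\frac15,\frac17,\frac27,\frac47,\frac1{14}$\\
$\equiv0\bmod8$, not 1848 & $E_7,A_1[3],\langle5\rangle$ & $\frac18,\frac13,\frac15,\frac45,\frac2{15}$\\
1848 & $E_7,A_1[3],\langle7\rangle$ & $\frac18,\frac13,\frac37,\frac67,\frac4{21}$\\
15, 35, 51, 115, 123, 195, 235, 267, 435, 555, 795 & $A_1[3],A_3[5]$ & $\frac13,\frac15$\\
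91, 427, 483 & $A_1[3],A_5[7]$ & $\frac13,\frac17$\\
1155, 1995 & $A_1[3],A_3[5],A_1[7]$ & $\frac13,\frac15,\frac37,\frac57,\frac1{21}$\\
403 & $D_7[13]$ & $\frac9{13}$\\
\hline
187 & $D_5[11]$ & $\frac7{11}\,(17)$\\
595 & $E_6[5],A_2[7]$ & $\frac25\,(7),\ \frac17,\ \frac27\,(5),\ \frac47$\\
627 & $\langle3\rangle,D_5[11]$ & $\frac23\,(11),\ \frac7{11}\,(3),\ \frac{10}{33}\,(2,5)$\\
715 & $A_3[5],A_3[13]$ & $\frac15,\ \frac1{13},\ \frac3{13}\,(5),\ \frac9{13}$\\
1012 & $\langle2\rangle,A_4[11]$ & $\frac12,\ \frac2{11},\ \frac6{11}\,(2),\ \frac1{22}$\\
1435 & $A_3[5],A_2[7]$ & $\frac15,\ \frac17,\ \frac27\,(5),\ \frac47$\\
3003 & $A_1[3],\langle7\rangle,D_5[11]$ & $\frac13,\frac37,\frac67\,(3),\frac7{11},\frac4{21},\frac5{77}\,(3),\frac{38}{77}\,(3)$\\
3315 & $\langle3\rangle,A_3[5],A_3[13]$ & $\frac23\,(5),\ \frac15,\ \frac1{13},\ \frac3{13},\ \frac9{13},\ \frac{14}{39}\,(5)$\\
\hline
\end{tabular}
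\caption{The blocks for class number greater than one; primes in brackets lie in $D(n)$}\label{T:main}
\end{table}

In every case $r\le10$. When $r=10$, one of the odd lattices $\langle5\rangle$, $\langle7\rangle$, $A_2[7]$ occurs. So Proposition \ref{Prop:blocks} applies. No block has a vector of norm one, so $W$ has no roots. Thus $W^\perp$ meets the interior of a Weyl chamber. After moving $W$ by the Weyl group, we may assume that $W^\perp$ contains an ample class. Then $G=G_S$ preserves the ample cone, and Proposition \ref{Prop:descent} gives a $\Q$-form of $X$ whose newform has level $|d|$.

It remains to check the hypothesis of Proposition \ref{Prop:crit}. The set $\mathcal N$ consists of the positive numbers $1-\sum_q|x_q|^2$ with $x_q\in P_q$. They are read off from Table \ref{T:blocks} and listed in Table \ref{T:main}. For $n=1$ and for the entries without brackets, $v_p(n)$ is even at all $p\nmid d$. Then $D(n)$ contains no such prime.

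For the other entries, the brackets exhibit in $D(n)$ either a divisor of $d$ or two primes. For odd $q\in S$, we have $q\in D(n)$ if and only if $(-n\delta q,d)_q=-1$, where $\delta$ belongs to the block at $q$. When $n$ is a unit at $q$, this says that
\[
n\,\delta\,d/q\ \text{ is a non-residue modulo }q.
\]
This test verifies all brackets except the following four.
\begin{itemize}
\item For $d=-187$ we have $e_{17}=e_{11}=-1$ and $(-77,d)_{17}=1$.
\item For $d=-627$, both 2 and 5 are inert, so both lie in $D(10/33)$.
\item For $d=-1012$ we have $(-66,d)_2=1$ and $e_2=-1$.
\item For $d=-3003$, $n=6/7$ and $q=3$, we have $(-n\delta q,d)_3=(-7,d)_3=-1$.
\end{itemize}
This proves Theorem \ref{Thm:smooth} for $d<-4$. The construction also gives the Galois action on $\NS$, and thereby the zeta-function.

\begin{Corollary}
Let $X$ be one of these surfaces and $f$ its newform. For $q\in S$, let $r_q=\operatorname{rk}L_q$, and let $\chi_q$ be the quadratic character by which Galois acts on $A_q$. Away from the Euler factors at $d$,
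\[
\zeta(X,s)=\zeta(s)\,\zeta(s-1)^{20-r}\,L(f,s)\,\zeta(s-2)\prod_{q\in S}L(\chi_q,s-1)^{r_q}.
\]
\end{Corollary}

\section{Twisting}
\label{s:twist}

We turn to Theorem \ref{Thm:twist}, first for $d<-4$. Now $T$ is prescribed, and $S$ consists of all prime divisors of $d$. We need a block for either sign $e_q$, but short vectors no longer matter.

For odd $q$, the block $\langle q\rangle$ serves one sign. For the other, take the tridiagonal Gram matrix with off-diagonal entries 1 and the following diagonal:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$q$ & $\pm3\bmod8$ & $17,41,89$ & 7 & 23 & 31 & 47\\
\hline
diagonal & $2,\frac{q+1}2$ & $3,\frac{q+1}3$ & $2,2,3$ & $2,3,5$ & $2,2,11$ & $3,2,10$\\
$\delta$ & 2&3&3&5&3&5\\
\hline
\end{tabular}
\end{center}
The last dual basis vector has norm $\delta/q$, and $\delta$ is a non-residue modulo $q$. This covers all odd primes occurring in Table \ref{T:d}.

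For $d\equiv4\bmod8$ we use $L_2=\langle2\rangle$. For $8\mid d$ we use $\langle2\rangle$ with $z=\frac14$, or $\langle2\rangle\oplus\langle1\rangle^2$ with $z=(\frac14,\frac12,\frac12)$. Here $|z|^2=\frac18$ or $\frac58$. Since $(5,d)_2=-1$, one of the two fits.

Inspection of Table \ref{T:d} gives $r\le10$. Equality is only possible for $|d|=840,1848,5460$, and then the odd lattice with diagonal $2,2,3$ occurs. Proposition \ref{Prop:blocks} thus provides $G_S\cong O(A)$.

The group of isometries of $\NS$ preserving the positive cone is the semidirect product of the Weyl group and the stabiliser of the ample cone. The Weyl group acts trivially on $A$. Projecting $G_S$ to the stabiliser, we get a group $\widetilde G\cong O(A)$ which preserves the ample cone. Apply Proposition \ref{Prop:descent} to its subgroup corresponding to $O_0$. We obtain a $\Q$-form $X_0$ realising a newform $f_0$ of level $|d|$.

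By the Torelli theorem, the element of $\widetilde G$ above $-1\in O(A)$ comes from an involution $\iota$ of $X$ acting as $-1$ on $T$. Since $\widetilde G$ is abelian, $\iota$ commutes with Galois on $\Het$. Automorphisms act faithfully there, so $\iota$ is defined over $\Q$.

Write $f=f_0\otimes\chi$ with $\chi$ quadratic. Then $d\mid N$, and $\chi$ is unramified outside $N$. Twist $X_0$ by $\chi$ through $\iota$. The twist realises $f$, and its cohomology is unramified outside $N\ell$. Theorem \ref{Thm:LM} and Corollary \ref{Cor:glue} now give Theorem \ref{Thm:twist}.

Finally let $d=-3$ or $-4$. In each case there is a single surface, namely
\[
y^2+t^2(t-1)^2y=x^3\qquad\text{and}\qquad y^2=x^3+t^3(t-1)^2x
\]
respectively. The first is the fibration used in \cite{S1}. The singular fibres are $3\,IV^*$ and $2\,III^*+I_0^*$ respectively, in characteristic zero and in every characteristic $p\nmid d$. So the blow-ups of Tate's algorithm give a smooth model over $\Z[1/d]$.

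The \'etale group scheme $\mu=\mu_3\times\Z/2$, respectively $\mu=\mu_4$, acts fibrewise on this model, and it acts faithfully on the 2-form. By \cite{S2}, $f$ arises from the newform of the model by twisting with a class in $H^1(\Q,\mu)$. This class is unramified outside $N$, so it extends to a torsor over $\Z[1/N]$. Twisting by this torsor or its inverse gives a smooth model over $\Z[1/N]$ which realises $f$. The proofs of Theorems \ref{Thm:smooth} and \ref{Thm:twist} are complete.

\section[The discriminant -43]{The discriminant $\boldsymbol{-43}$}
\label{s:43}

We prove Theorem \ref{Thm:43} by contradiction. Let $X/\Q$ realise $f$ and have a smooth model over $\Z[1/43m]$, with a relatively ample class $h$. Put $K=\Q(\sqrt{-43})$. Let $G=\Gal(F/\Q)$ be the image of Galois in $O(\NS)$. It fixes $h$, and $F$ is unramified outside $43m$. The plan is to find an involution in $G$, to determine it from the reduction at 2, and then to find a root orthogonal to $h$ in the reduction at 3 or 19.

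\begin{Lemma}
The lattice $T$ has a basis $t,u$ with $t^2=2$, $t.u=1$, $u^2=22$.
\end{Lemma}

\pf The discriminant of $X$ is $-43c^2$ for some $c$. By a theorem of Elkies and Sch\"utt (\cite{S4}, see \cite[\S5]{ES}), $FK$ contains the ring class field of this discriminant. Suppose that a prime $p$ divides $c$. The ring class field of conductor $p$ has degree $p-(\frac{-43}p)>1$ over $K$. It ramifies at $p$, since $K$ has class number one. So $p\in\{43,m\}$, and the degree divides $|G|$.

Now $G$ is a finite subgroup of $GL_{20}(\Z)$. Its order is bounded and has no prime factor above 19. This excludes $p=43$, $p=47$ (where the degree is 46), and all large $p$. Hence $c=1$. \qed

\begin{Lemma}\label{Lem:g}
There is an involution $g\in G$ acting as $-1$ on $A=\Z/43$.
\end{Lemma}

\pf Inertia at $m$ acts on $T\otimes\Z_{43}$ through $\pm1$, and non-trivially. So the kernel $G_0$ of the action on $A$ has index two. By the Torelli theorem, $G_0$ acts symplectically on $X_{\mathbb C}$. We use the invariant lattices of symplectic actions, tabulated in \cite{H}. For every subgroup of $G_0$, the invariant lattice contains $T$.

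For both actions of the quaternion group $Q_8$, this lattice has rank 5 and its discriminant group has 2-rank 5. All inner products are then even, contradicting $t.u=1$. For $(\Z/2)^2$ it has rank 10, determinant $-2^{10}$ and discriminant form $2_{II}^{-6}4_{II}^{-2}$. Comparing determinants, its unimodular constituent over $\Z_2$ is a hyperbolic plane. So the form $x^2/2\bmod2$ is pulled back from the hyperbolic plane over $\F_2$. This is impossible, as $T/2T$ is an anisotropic plane.

Hence $G_0$ contains neither group, and its Sylow 2-subgroups are cyclic. By Burnside's theorem its elements of odd order form a subgroup. This subgroup is normal in $G$, and the quotient is isomorphic to a Sylow 2-subgroup $\Sigma$ of $G$. Thus $\Sigma\cong\Gal(F'/\Q)$ with $F'\subset F$.

Suppose that all involutions of $\Sigma$ lie in $G_0$. Then $|\Sigma|\ge4$, and $\Sigma$ has a unique involution, which is therefore a square. So complex conjugation is trivial on every quadratic subfield of $F'$. The only real quadratic field unramified outside $43m$ is $\Q(\sqrt{43m})$. It follows that $\Sigma$ is cyclic. By Kronecker--Weber it is a quotient of $\Z_{43}^\times\times\Z_m^\times$. But this group has no cyclic quotient of order four. \qed

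The primes $p=2,3,19$ are inert in $K$. Let $Y_p$ be the geometric fibre of our model at such a prime. For odd $p$, the following lemma is a case of Shimada's results \cite{Sh}.

\begin{Lemma}\label{Lem:Yp}
The orthogonal complement of $\NS$ in $\NS(Y_p)$ is $T(-p)$, and $\NS\oplus T(-p)$ has index 43 in $\NS(Y_p)$. For $p=2$, the discriminant form of $\NS(Y_2)$ is that of $D_4$.
\end{Lemma}

\pf As $p$ is inert, all Frobenius eigenvalues on $\Het(Y_p,\Q_\ell(1))$ are roots of unity. By the Tate conjecture \cite{MP,KMP,IIK}, $\NS(Y_p)$ has rank 22. Its discriminant group is then $(\Z/p)^{2\sigma}$ with $\sigma\ge1$ \cite{A1,RS}. Since $\NS\otimes\Z_p$ is unimodular, $\sigma=1$. The complement of $\NS$ therefore has discriminant group $(\Z/p)^2\times\Z/43$. So it equals $T'(-p)$ with $T'$ integral of determinant 43.

For odd $p$, the lattice $T'$ is clearly even. For $p=2$, the only form on $(\Z/2)^2$ of signature $-20\bmod8$ is that of $D_4$. It takes integer values, so $T'$ is even again. As the class number is one, $T'\cong T$. \qed

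\begin{Corollary}\label{Cor:k}
There is no $x\in\NS^\vee$ with $gx=-x$ and $x^2=-2(1-k/43)$, where $k\in\{3,12,19,27,39\}$.
\end{Corollary}

\pf Write $k=pk'$ with $p\in\{3,19\}$ and $k'\in\{1,4,9,13\}$. Each $k'$ is a value of $Q$ on $T$, and $T^\vee\cong T(1/43)$. So there is $y\in T^\vee$ whose square in $T(-p)\otimes\Q$ is $-2k/43$. It is glued to a class of $A$ whose square is congruent to $x^2$ modulo $2\Z$. As $A$ has prime order, this class is $\pm x$. Hence $y\pm x\in\NS(Y_p)$ is a root for one choice of sign. It is orthogonal to $h$, since $gh=h$. But $h$ is ample on $Y_p$. \qed

We determine $g$ by embedding $\NS(Y_2)$ into the even unimodular lattice $II_{1,25}$, following Dolgachev and Kond\=o \cite{DK}. Extend $g$ to $\NS(Y_2)$ by $-1$ on $T(-2)$. This respects the gluing, and it is trivial on the discriminant group $(\Z/2)^2$. Let $M\supset T(-2)$ be the $(-1)$-eigenlattice.

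\begin{Lemma}\label{Lem:Leech}
We have $M\cong D_n^+(-2)$ with $n=8$ or $n=12$.
\end{Lemma}

\pf Glue $\NS(Y_2)$ and $D_4(-1)$ to $II_{1,25}$, and extend $g$ by the identity on $D_4(-1)$. The roots orthogonal to $h$ form a finite root system $\Phi\supset D_4$. None of them is orthogonal to $D_4$, since $h$ is ample on $Y_2$. Adding a small generic vector of $D_4\otimes\mathbb R$ to $h$, we find a $g$-invariant Weyl chamber. Its simple roots include a base of $\Phi$. The component of $\Phi$ containing $D_4$ is $g$-stable and has type $D$ or $E$. So $g$ fixes the simple root at its branch node.

It also fixes Conway's Weyl vector of the chamber \cite[Ch.~27]{CS}. These two vectors span a hyperbolic plane whose complement is the negative Leech lattice. Hence $M(-1)$ is the $(-1)$-eigenlattice of a non-central involution of the Leech lattice. It is therefore $D_8^+(2)=E_8(2)$, $D_{12}^+(2)$ or the Barnes--Wall lattice of rank 16 (\cite[Ch.~10]{CS}, \cite{HL}). The dual of the last one has minimum 2. But $t/2\in\NS(Y_2)^\vee$ is a vector of square $-1$ in $M^\vee$. \qed

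We can now finish the proof of Theorem \ref{Thm:43}. By Lemma \ref{Lem:Leech}, $T$ embeds into $D_n^+$, and we may assume $T\subset D_n\subset\Z^n$. For $n=12$ this holds because $T$ is even. For $n=8$, the orthogonal complement of $T$ in $E_8/2E_8$ contains a non-zero isotropic class, and the vectors orthogonal to this class modulo 2 form a copy of $D_8$.

Choose coordinates with $t=(1,-1,0,\dots,0)$. Then $w=2u-t$ is orthogonal to $t$ and has norm 86, so
\[
w=(a,a,2u_3,\dots,2u_n),\qquad a\text{ odd},\qquad a^2+2\sum_{j\ge3}u_j^2=43 .
\]
Each $v\in D_n^+$ projects to a vector $x\in\NS^\vee$ with $gx=-x$ and $x^2=-2(1-k/43)$, where
\[
1-\frac k{43}=|v|^2-\frac{(v.t)^2}2-\frac{(v.w)^2}{86}.
\]
First let $v$ be the root supported at the places $1$ and $j\ge3$ with $v.w=|a|+2|u_j|$. The right-hand side is non-negative, so this odd number is at most 11. The values $7,9,11$ give $k=3,19,39$, which Corollary \ref{Cor:k} forbids. Hence $|a|+2|u_j|\le5$ for all $j\ge3$. There are at most ten such $j$, so $|a|=1$ and $\sum u_j^2=21$. Up to order and signs, the non-zero $u_j$ are
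\[
(2,2,2,2,2,1)\qquad\text{or}\qquad(2,2,2,2,1,1,1,1,1).
\]
In the first case, let $v$ have entries $\operatorname{sign}(u_j)$ at these six places and zero elsewhere. Then $|v|^2=6$, $v.t=0$ and $v.w=22$, so $k=27$.

In the second case $n=12$, and exactly one coordinate of $w$ vanishes. So there is $v\in D_{12}^+$ with all entries $\pm\frac12$ whose signs agree with those of $w$. Then $|v|^2=3$, $v.t=0$ and $v.w=14$, so $k=12$.

Both cases contradict Corollary \ref{Cor:k}. This proves Theorem \ref{Thm:43}.

\begin{Remark}
The proof uses a class which is ample on the fibres at $2$, $3$ and $19$. It does not decide whether every newform can be realised by a smooth proper algebraic space over $\Z[1/N]$.
\end{Remark}

\begin{thebibliography}{KMP}
\small
\bibitem[A1]{A1} M.~Artin, \emph{Supersingular K3 surfaces}, Ann. Sci. \'Ec. Norm. Sup. 7 (1974), 543--567.
\bibitem[A2]{A2} M.~Artin, \emph{Algebraic construction of Brieskorn's resolutions}, J. Algebra 29 (1974), 330--348.
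\bibitem[CLL]{CLL} B.~Chiarellotto, C.~Lazda, C.~Liedtke, \emph{A N\'eron--Ogg--Shafarevich criterion for K3 surfaces}, Proc. London Math. Soc. 119 (2019), 469--514.
\bibitem[CS]{CS} J.~H.~Conway, N.~J.~A.~Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.
\bibitem[DK]{DK} I.~Dolgachev, S.~Kond\=o, \emph{A supersingular K3 surface in characteristic 2 and the Leech lattice}, Int. Math. Res. Not. (2003), 1--23.
\bibitem[ES]{ES} N.~D.~Elkies, M.~Sch\"utt, \emph{Modular forms and K3 surfaces}, Adv. Math. 240 (2013), 106--131.
\bibitem[GZ]{GZ} B.~Gross, D.~Zagier, \emph{On singular moduli}, J. Reine Angew. Math. 355 (1985), 191--220.
\bibitem[HL]{HL} K.~Harada, M.-L.~Lang, \emph{On some sublattices of the Leech lattice}, Hokkaido Math. J. 19 (1990), 435--446.
\bibitem[H]{H} K.~Hashimoto, \emph{Finite symplectic actions on the K3 lattice}, Nagoya Math. J. 206 (2012), 99--153.
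\bibitem[I]{I} H.~Inose, \emph{Defining equations of singular K3 surfaces and a notion of isogeny}, Proc. Int. Symp. Algebraic Geometry (Kyoto 1977), 495--502.
\bibitem[IIK]{IIK} K.~Ito, T.~Ito, T.~Koshikawa, \emph{CM liftings of K3 surfaces over finite fields and their applications to the Tate conjecture}, Forum Math. Sigma 9 (2021).
\bibitem[KMP]{KMP} W.~Kim, K.~Madapusi Pera, \emph{2-adic integral canonical models}, Forum Math. Sigma 4 (2016).
\bibitem[K]{K} S.~Kudla, \emph{Central derivatives of Eisenstein series and height pairings}, Ann. of Math. 146 (1997), 545--646.
\bibitem[LM]{LM} C.~Liedtke, Y.~Matsumoto, \emph{Good reduction of K3 surfaces}, Compos. Math. 154 (2018), 1--35.
\bibitem[L]{L} R.~Livn\'e, \emph{Motivic orthogonal two-dimensional representations of $\Gal(\overline\Q/\Q)$}, Israel J. Math. 92 (1995), 149--156.
\bibitem[MP]{MP} K.~Madapusi Pera, \emph{The Tate conjecture for K3 surfaces in odd characteristic}, Invent. Math. 201 (2015), 625--668.
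\bibitem[M]{M} Y.~Matsumoto, \emph{On good reduction of some K3 surfaces related to abelian surfaces}, Tohoku Math. J. 67 (2015), 83--104.
\bibitem[N]{N} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980), 103--167.
\bibitem[O]{O} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint (2026), github.com/openai/math.
\bibitem[R]{R} J.~Rizov, \emph{Complex multiplication for K3 surfaces}, arXiv:math/0508018.
\bibitem[RS]{RS} A.~N.~Rudakov, I.~R.~Shafarevich, \emph{Surfaces of type K3 over fields of finite characteristic}, J. Soviet Math. 22 (1983), 1476--1533.
\bibitem[S1]{S1} M.~Sch\"utt, \emph{Arithmetic of a singular K3 surface}, arXiv:math/0605560.
\bibitem[S2]{S2} M.~Sch\"utt, \emph{CM newforms with rational coefficients}, Ramanujan J. 19 (2009), 187--205.
\bibitem[S3]{S3} M.~Sch\"utt, \emph{Fields of definition of singular K3 surfaces}, Commun. Number Theory Phys. 1 (2007), 307--321.
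\bibitem[S4]{S4} M.~Sch\"utt, \emph{K3 surfaces with Picard rank 20}, Algebra Number Theory 4 (2010), 335--356.
\bibitem[Sh]{Sh} I.~Shimada, \emph{Transcendental lattices and supersingular reduction lattices of a singular K3 surface}, Trans. Amer. Math. Soc. 361 (2009), 909--949.
\bibitem[SI]{SI} T.~Shioda, H.~Inose, \emph{On singular K3 surfaces}, in: Complex analysis and algebraic geometry, Iwanami Shoten, 1977, 119--136.
\bibitem[V]{V} D.~Valloni, \emph{Fields of definition of K3 surfaces with complex multiplication}, arXiv:1907.01336.
\bibitem[W]{W} P.~J.~Weinberger, \emph{Exponents of the class groups of complex quadratic fields}, Acta Arith. 22 (1973), 117--124.
\end{thebibliography}

\end{document}
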